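# Testing with Non-identical Quantum States: Two Copies per Source Suffice for Every Spectral Property

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $T$ independent sources prepare arbitrary $d$-dimensional quantum states $\rho_1,\dots,\rho_T$, that we receive $c$ copies from each, and that we want to test or estimate a property of the average state $\rho_{\mathrm{avg}}$. Garg, Pabbaraju, Shiragur and Valiant introduced this model for probability distributions, and De Palma, Fanizza, Mowry and O'Donnell extended it to states. Both works analyze a few specific testing problems. We prove a general theorem: with $c=2$, **every** unitarily invariant task that can be solved from $n$ identical copies can be solved from $O(n)$ sources. The constant depends on neither the task nor the dimension, and the i.i.d. algorithm is used as a black box. In particular, spectrum estimation, von Neumann and Rényi entropy estimation, and rank testing all retain their optimal copy complexities. The reason is that, up to a common random change of basis, two copies per source simulate $\mathrm{Poi}(n)$ identical copies of $\rho_{\mathrm{avg}}$ to within trace distance $O((n/T)^{4/3})$. Two copies are necessary: with $c=1$, we show that $O(n^{6/5})$ sources always suffice and that some tasks need $n^{9/8-o(1)}$. For label-invariant properties of classical distributions, no constant $c$ gives such a theorem.

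## 1 Introduction

A central discovery of property testing is that many questions about a distribution can be answered with far fewer samples than are needed to learn it. The same is true of quantum states, and optimal bounds are now known for many tasks in both settings. Almost all of these bounds assume identical samples.

Garg, Pabbaraju, Shiragur and Valiant [GPSV25] asked how much of the theory survives when the samples come from many different sources and the object of interest is their average. They showed that two samples per source suffice for sublinear identity testing, and three for closeness testing. They left open the status of other testing and estimation problems. De Palma, Fanizza, Mowry and O'Donnell [DFMO25] showed that the quantum versions of identity and closeness testing need only one copy per source.

Each of these results rests on the bias and variance of a quadratic statistic. That method does not extend readily to tasks such as entropy estimation, whose optimal algorithms are far from quadratic. We ask instead for a transfer theorem: *is there a constant number of samples per source with which all i.i.d. guarantees carry over?* The following settings illustrate the tasks we want to cover.

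**Example 1. Drifting hardware.** A device prepares a state that changes over time, although two consecutive preparations can be treated as identical. We want the spectrum or the entropy of its time-averaged output.

**Example 2. Signal ensembles.** A transmitter encodes a uniformly random message $t$ in a pure state $\rho_t$. The optimal compression rate of the ensemble is the von Neumann entropy of $\rho_{\mathrm{avg}}$. We want to estimate it while preparing each signal only a few times.

**Example 3. A common subspace.** The nodes of a network hold different states, which should all lie in one unknown subspace of dimension $r$. Checking this is the problem of testing whether $\rho_{\mathrm{avg}}$ has rank at most $r$.

For classical distributions the answer to our question is no, even for label-invariant properties. For the corresponding class of quantum properties the answer is yes, and the constant is exactly two.

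### 1.1 Summary of Results

Write $\rho=\rho_{\mathrm{avg}}=\frac1T\sum_t\rho_t$. A *sample* of random size is a sequence $X=(X_N)_{N\ge0}$ of positive semidefinite operators on $(\mathbb C^d)^{\otimes N}$ with total trace one. We use the norm $\|X\|_1=\sum_N\|X_N\|_1$. For $A\succeq0$, let
$$\Pi(A)=\big(e^{-\operatorname{tr}A}A^{\otimes N}/N!\big)_{N\ge0}.$$
Thus $\Pi(n\rho)$ consists of $\mathrm{Poi}(n)$ identical copies of $\rho$. For a unitary $U$, let $U\cdot X$ be the result of applying $U$ to every copy. The *twirl* of $X$ is $\mathcal T X=\mathbb E\,[U\cdot X]$, where $U$ is Haar-random.

Our reduction is a subsampling rule. Fix $\theta\in(0,1]$ and put $n=\theta T$. Independently for each $t$, keep $N_t$ copies of $\rho_t$, where:

* for $c=1$, $N_t=1$ with probability $\theta$, and otherwise $N_t=0$;
* for $c=2$, $N_t=1$ with probability $\theta-\theta^2$, $N_t=2$ with probability $\theta^2/2$, and otherwise $N_t=0$.

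These laws match the first $c$ moments of $\mathrm{Poi}(\theta)$:
$$\mathbb E\,(1+x)^{N_t}=\sum_{i=0}^c\frac{(\theta x)^i}{i!}.\tag{1}$$
Shuffle the retained copies uniformly and forget their origins. Call the resulting sample $\Omega$.

**Theorem 1** (Simulation, proof in Section 3). *There is an absolute constant $C$ such that, for all $d$, $T$, $\theta$ and all states $\rho_1,\dots,\rho_T$,*
$$\|\mathcal T\Omega-\mathcal T\Pi(n\rho)\|_1\le
\begin{cases}C\,(n/T)^{4/3}&\text{if }c=2,\\[2pt] C\,n/T^{5/6}&\text{if }c=1.\end{cases}$$

A *spectral task* specifies a set of allowed states and, for each allowed state, a set of correct classical answers. Both must be invariant under $\rho\mapsto U\rho U^*$. This includes testing any unitarily invariant property, tolerantly or not, and estimating any function of the eigenvalues. In the non-identical model, only $\rho_{\mathrm{avg}}$ is required to be an allowed state.

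**Theorem 2** (Every spectral task, proof in Section 4). *There is an absolute constant $C$ with the following property. Suppose that a spectral task can be solved with probability $p$ from $n_0$ identical copies. Let $\delta\in(0,1/2)$ and $n_1=n_0+\log(1/\delta)$. Then the task can be solved for $\rho_{\mathrm{avg}}$ with probability $p-\delta$:*

* *from two copies per source, provided $T\ge Cn_1/\delta^{3/4}$;*
* *from one copy per source, provided $T\ge C(n_1/\delta)^{6/5}$.*

Identical sources are a special case of the model. Hence, at constant error probability, the two-copy complexity of every spectral task equals its i.i.d. complexity up to a constant factor. For instance, the optimal spectrum estimator of [BST26], the entropy estimators of [CGW26, CW26] and the $O(r^2/\varepsilon)$ rank tester of [OW15] all apply to non-identical sources at a constant-factor cost.

The reduction adds no entangling operations. An algorithm that measures copies one at a time, or in small batches, still does so, provided it can access them in the shuffled order.

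The proof also gives a black-box result for learning, although the output there depends on the basis.

**Corollary 3** (Learning, proof in Section 4). *Let $L$ be any unitarily invariant metric on states. Suppose that $n_0\ge1$ identical copies suffice to learn every state of rank at most $r$ to within $\eta$ in $L$, with probability $0.9$. If $\rho_{\mathrm{avg}}$ has rank at most $r$ and $T\ge Cn_0$, then two copies per source suffice to learn it to within $3\eta$, with probability $0.8$.*

The results of [DFMO25] might suggest that one copy per source is always enough. It is not.

**Theorem 4** (One copy does not suffice, proof in Section 5). *For every large $d$, there is a spectral testing problem that can be solved with probability $2/3$ from $n_0=\Theta(d^4\log^2d)$ identical copies, but that needs $\Omega(n_0^{9/8}/\log^{1/4}n_0)$ sources when $c=1$.*

Finally, a simple moment-matching argument shows that Theorem 2 has no classical counterpart.

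**Claim 5** (No classical analogue, proof in Section 5). *For every $c$ and every large $T$, there is a label-invariant testing problem for distributions that can be solved with probability $2/3$ from $O_c(T^{c/(c+1)})$ i.i.d. samples, but not from $c$ samples of each of $T$ sources.*

Here is the intuition for the difference. Classically, a symbol may be so rare that all of its mass comes from one source, and then the cap of $c$ samples is visible in its count. In the quantum setting, a spectral algorithm cannot separate nearby eigenspaces, because their eigenvalues blur together. Thus each source is spread over a group of eigenvectors. There are few enough groups that matching two Poisson moments hides the cap.

### 1.2 Future Directions

Our results for $c=2$ are tight up to constants, but those for $c=1$ are not: the worst-case exponent lies between $9/8$ and $6/5$. Our theorems also do not cover joint properties of two unknown states, such as their fidelity. Finally, it would be interesting to allow limited correlations between the sources.

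## 2 Related Work

The model is due to [GPSV25]. That paper observes that a Poisson number of samples from each source reproduces the i.i.d. model exactly. Our subsampling rule imitates this with at most two samples. It also shows that simply pooling two samples per source destroys sublinear uniformity testing. Our reduction pools the copies too, but only after subsampling within each source.

The closest quantum work is [DFMO25]. It obtains the optimal $O(d/\varepsilon^2)$ bound, with $c=1$, for testing mixedness, identity to a known state, and closeness of two unknown states. It also gives the optimal bound for classical identity testing with $c=2$. Zambrano [Zam26] analyzes single-copy tomography of the average state. Fawzi, Kueng, Markham and Oufkir [FKMO24] give a general reduction for correlated inputs, but their target is a conditional state of a held-out system rather than the global average. We know of no earlier constant-overhead reduction for general spectral tasks.

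**Sampling with and without replacement.** For $c=1$, Theorem 1 is a statement of de Finetti type. Without the twirl, the dimension-free error is of order $n^2/T$ [DF80]. Christandl, König, Mitchison and Renner [CKMR07] prove de Finetti theorems for unitarily invariant states, which may be entangled. The special case of Theorem 1 with orthogonal pure sources is close to the quantum collision bound of Childs, Harrow and Wocjan [CHW07].

**Techniques.** We use the second-moment method with the quantum $\chi^2$-divergence of [TKR+10]. O'Donnell and Wright [OW15] used a second-moment argument to show that small perturbations of a flat spectrum are undetectable. Grouping eigenvalues and rotating each group at random appears in lower bounds for state certification [CLO22, OWa25]. Han and Niles-Weed [HN24] bound the $\chi^2$-divergence of shuffled classical samples through a matrix of pairwise overlaps, and our matrix $K$ plays the same role. The counting in Lemma 8 is in the style of cluster expansions in statistical mechanics. Claim 5 uses standard moment matching, as in [RRSS09].

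## 3 Simulating identical copies from non-identical ones

In this section we prove Theorem 1. Throughout, $c\in\{1,2\}$, and $C$ and $\gamma$ denote positive absolute constants whose values may change from line to line. The proof has four steps.

**Step 1.** We group the eigenvalues of $n\rho$ into narrow windows. Flattening each window gives a reference state with a large symmetry group $G$.

**Step 2.** We bound the distance from the reference state by an expectation over a random bipartite multigraph, whose vertices are sources (Lemma 7).

**Step 3.** Moment matching cancels the contribution of vertices of degree at most $c$, up to small corrections. We bound what remains by counting subgraphs (Lemma 8).

**Step 4.** We average over $G$ using concentration of measure (Lemma 10), and then choose the windows.

### 3.1 Windows

Let $B_t=\theta\rho_t$ and $A=\sum_tB_t=n\rho$. Every $B_t$ is supported on the range of $A$, so we work in that subspace and assume $A\succ0$.

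Partition the eigenvalues of $A$ into nonempty sets, called *windows*. For window $j$, let $P_j$ be its spectral projector, $r_j=\operatorname{tr}P_j$ its dimension, and $A_j$ the restriction of $A$ to it. Let $a_j^-$ and $a_j^+$ be its smallest and largest eigenvalues. Define
$$M_j=\operatorname{tr}A_j,\qquad \bar a_j=\frac{M_j}{r_j},\qquad w_j=a_j^+-a_j^-,\qquad \varepsilon_j=\frac{w_j^2}{a_j^+}.$$
We will use the inequalities
$$\varepsilon_j\le a_j^+\le M_j,\qquad \varepsilon_j\le4\Big(\sqrt{a_j^+}-\sqrt{a_j^-}\Big)^2.\tag{2}$$

Let $\bar A=\sum_j\bar a_jP_j$, so that $\operatorname{tr}\bar A=n$. Let $G=\prod_j\mathrm U(r_j)$ be the group of block-diagonal unitaries, which commute with $\bar A$. Write $\mathcal T_G$ for the twirl over $G$. Finally, put
$$\mathcal E=\sum_j\Big[\varepsilon_j^2+\theta^{c+1}\min(1,\theta/M_j)^{c-1}\Big].$$
The first term is the cost of flattening a window. The second is the cost of having only $c$ copies per source.

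**Proposition 6.** *There are absolute constants $\theta_0,\varepsilon_0>0$ such that, if $\theta\le\theta_0$ and all $\varepsilon_j\le\varepsilon_0$, then*
$$\|\mathcal T_G\Omega-\Pi(\bar A)\|_1\le C\sqrt{\mathcal E}\qquad\text{and}\qquad\|\mathcal T_G\Pi(A)-\Pi(\bar A)\|_1\le C\sqrt{\mathcal E}.$$

### 3.2 The second moment as a random graph

For $U\in G$, let $V=\bar A^{-1/2}U$ and define
$$K_{ts}=\operatorname{tr}(B_tVB_sV^*)=\|B_t^{1/2}VB_s^{1/2}\|_F^2,\qquad D=\sum_{t,s}K_{ts}-n .$$
Let $\mathbf m$ be a random bipartite multigraph with one vertex for each row of $K$ and one for each column. It has $\mathbf m_{ts}\sim\mathrm{Poi}(K_{ts})$ edges between row $t$ and column $s$, independently. Let
$$u(i)=\frac{\Pr[N_t=i]}{\Pr[\mathrm{Poi}(\theta)=i]},\qquad Z(K)=\mathbb E_{\mathbf m}\prod_vu(\deg v).$$
From the definition of $N_t$, we have $0\le u\le e^\theta$, and $u(i)=0$ for $i>c$.

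**Lemma 7.** *For Haar-random $U\in G$,*
$$\|\mathcal T_G\Omega-\Pi(\bar A)\|_1^2\le\mathbb E\big[e^DZ(K)\big]-1,\qquad \|\mathcal T_G\Pi(A)-\Pi(\bar A)\|_1^2\le\mathbb E\,e^D-1.$$

*Proof.* Let $\sigma=\Pi(\bar A)$. For Hermitian sequences, define
$$\langle X,X'\rangle=\sum_N\operatorname{tr}\big(X_N\sigma_N^{-1/2}X'_N\sigma_N^{-1/2}\big).$$
Hölder's inequality gives $\|X\|_1\le\|\sigma^{1/4}\|_4^2\,\|\sigma^{-1/4}X\sigma^{-1/4}\|_2=\langle X,X\rangle^{1/2}$. Also $\langle X,\sigma\rangle=\operatorname{tr}X$, and $G$ preserves the inner product. Therefore every sample $X$ satisfies
$$\|\mathcal T_GX-\sigma\|_1^2\le\langle\mathcal T_GX,\mathcal T_GX\rangle-1=\mathbb E\,\langle X,U\cdot X\rangle-1 .$$

Let $S_{\mathbf N}$ be the uniformly shuffled product of $N_t$ copies of each $\rho_t$. Take two count vectors $\mathbf N,\mathbf N'$ with the same total $N$. Since $\sigma_N=e^{-n}\bar A^{\otimes N}/N!$, the quantity $\langle S_{\mathbf N},U\cdot S_{\mathbf N'}\rangle$ equals $e^n$ times a sum over the $N!$ matchings between the two lists of copies. In each matching, a pair from sources $t$ and $s$ contributes the factor $K_{ts}/\theta^2$.

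Let $m$ be a table of nonnegative integers with margins $\mathbf N,\mathbf N'$. The number of matchings with $m_{ts}$ pairs of each type $(t,s)$ is $\prod_tN_t!\prod_sN'_s!/\prod_{t,s}m_{ts}!$. The probability of the count vector $\mathbf N$ is $e^{-n}\theta^N\prod_tu(N_t)/N_t!$. Multiplying and summing,
$$\langle\Omega,U\cdot\Omega\rangle=e^{-n}\sum_m\prod_vu(\deg_mv)\prod_{t,s}\frac{K_{ts}^{m_{ts}}}{m_{ts}!}=e^DZ(K).$$
If the $N_t$ are instead $\mathrm{Poi}(\theta)$, then the shuffled sample is $\Pi(A)$ and $u\equiv1$. This gives the second inequality. ∎

### 3.3 Bounding the graph expectation

For a vertex $v$, let $R_v$ be the corresponding row or column sum of $K$, and let $y_v=R_v-\theta$. Define the convex function
$$\psi(y)=\begin{cases}|y|^{c+1}&|y|\le1,\\(c+1)|y|-c&|y|\ge1.\end{cases}$$
It satisfies $\psi(y)\le3\min(|y|^{c+1},|y|)$. Put
$$Y=\sum_{\text{rows }t}\psi(y_t),\qquad Y'=\sum_{\text{columns }s}\psi(y_s),\qquad H=\sum_{t:\,R_t\le1}\ \sum_sK_{ts}^{c+1}.$$

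**Lemma 8.** *If $\theta\le10^{-3}$, then every nonnegative matrix $K$ satisfies $Z(K)\le\exp\big(C(Y+Y'+H)\big)$.*

*Proof.* Call $v$ *good* if $|y_v|\le10^{-3}$, and *bad* otherwise. At each bad vertex, bound $u$ by the constant $e^\theta$. Since $\theta\le C\psi(y_v)$ at such a vertex, these constants multiply to at most $e^{C(Y+Y')}$. It remains to bound $\mathbb E\prod_vu_v(\deg v)$, where $u_v=u$ for good $v$ and $u_v\equiv1$ for bad $v$.

**An expansion.** Let $\varphi_v(y)=\mathbb E\,u_v(\mathrm{Poi}(\theta+y))$. We claim that
$$\mathbb E\prod_vu_v(\deg v)=\sum_m\ \prod_v\varphi_v^{(\deg_mv)}(y_v)\prod_{t,s}\frac{K_{ts}^{m_{ts}}}{m_{ts}!},\tag{3}$$
where the sum is over bipartite multigraphs $m$ and the superscripts denote derivatives.

If $u_v(i)=(1+x_v)^i$ for every $v$, both sides equal $\exp(\sum_vR_vx_v+\sum_{t,s}K_{ts}x_tx_s)$. The series converges locally uniformly in $x$, so we may differentiate it term by term. The constant function is the case $x_v=0$. A finitely supported function is a linear combination of derivatives of $(1+x_v)^i$ at $x_v=-1$. This proves (3).

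For bad $v$ we have $\varphi_v\equiv1$, so only graphs whose edges join good vertices contribute. For good $v$, equation (1) gives
$$\varphi_v(y)=e^{-y}\sum_{i\le c}\frac{y^i}{i!},\qquad\varphi_v'(y)=-\frac{y^ce^{-y}}{c!}.$$
For $|y|\le1$ and $i\ge1$, integration and the Leibniz rule give, respectively,
$$|\varphi_v(y)|\le e^{2|y|^{c+1}},\qquad|\varphi_v^{(i)}(y)|\le3^i|y|^{(c+1-i)_+}.$$

Let $W$ be the symmetric matrix on the good vertices with entry $9K_{ts}$ between row $t$ and column $s$, and zeros elsewhere. Its row sums are at most $0.018$. For a connected multigraph $m$ on good vertices with at least one edge, define
$$\mathrm{wt}(m)=\prod_e\frac{W_e^{m_e}}{m_e!}\prod_{v\in m}|y_v|^{(c+1-\deg_mv)_+}.$$
Decomposing into components, we see that (3) is at most $\exp\big(2Y+2Y'+\sum_m\mathrm{wt}(m)\big)$. It now suffices to show that
$$\sum_{m\text{ connected}}\mathrm{wt}(m)\le C\sum_{v,v'}W_{vv'}^{c+1}+C\sum_{v\text{ good}}|y_v|^{c+1}.\tag{4}$$

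**Finding a core.** Add a new vertex $*$. Join each vertex $v$ of $m$ to $*$ by $(c+1-\deg_mv)_+$ extra edges, each of weight $|y_v|$. Every original vertex now has degree at least $c+1$.

Take a path that cannot be extended at its last vertex, starting at $*$ if there are any extra edges. The last vertex is an original vertex, and all of its edges go to vertices of the path. The path and $c$ further such edges therefore contain two vertices joined by $c+1$ internally disjoint paths. Call this subgraph a *core*.

Deleting $*$ from the core, if it is present, leaves a connected subgraph $m_0$ of $m$. Let $S$ be its vertex set. Then $|S|$ is at most the number of edges of the core. Moreover, $\mathrm{wt}(m)$ is at most the product of the edge weights of the core times $\prod_eW_e^{m'_e}/m'_e!$, where $m'=m-m_0$. Every edge of $m'$ is connected to $S$ within $m'$.

**Summing over the rest of the graph.** For any vertex set $S$, we claim that the sum of $\prod_eW_e^{m'_e}/m'_e!$ over all multigraphs $m'$ with this last property is at most $2^{|S|}$.

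We use induction on the number of available vertices. If $S$ is empty, the sum is $1$. Otherwise choose $v\in S$, specify its incident edges, and delete it. Every remaining edge is connected to $S\setminus\{v\}$ or to a neighbor of $v$, and there are at most $|S|-1+\deg v$ such vertices. By induction, the sum is at most
$$2^{|S|-1}\exp\Big(2\sum_{v'}W_{vv'}\Big)\le2^{|S|}.$$
Thus the left side of (4) is at most the total weight of all cores after every edge weight is doubled.

**Summing over cores.** Let $\Gamma=\sum_{i\ge1}(2W)^i$ and $\xi=2(I+\Gamma)|y|$. Then $\Gamma_{vv'}$ bounds the total doubled weight of paths from $v$ to $v'$ that avoid $*$. Similarly, $\xi_v$ bounds that of paths from $v$ to $*$.

The vertex $*$ is either absent from a core, or one of its two end vertices, or interior to one of its paths. For $c=1$ the core is a cycle, so the third case is included in the second. The total weight is therefore at most
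$$\sum_{v,v'}\Gamma_{vv'}^{c+1}+\sum_v\xi_v^{c+1}+\mathbb 1[c=2]\sum_{v,v'}\Gamma_{vv'}^2\xi_v\xi_{v'}.$$

The matrix $\Gamma$ is symmetric with row sums at most $1$. Hence $I+\Gamma$ has norm at most $2$ on every $\ell_p$, and $\xi_v\le1$ for all $v$. Since $\Gamma=2(I+\Gamma)W$, the first two sums are bounded by the right side of (4). For the third, use
$$\Gamma_{vv'}^2\xi_v\xi_{v'}\le\Gamma_{vv'}^3+\tfrac12\Gamma_{vv'}(\xi_v^4+\xi_{v'}^4).$$
This bounds it by $\sum\Gamma_{vv'}^3+\sum\xi_v^3$, and proves (4). ∎

### 3.4 Averaging over the windows

Give $G$ the metric $\operatorname{dist}(U,U')^2=\sum_jr_j\|U_j-U_j'\|_F^2$. We use the following standard consequence of the logarithmic Sobolev inequality, which is proved in Appendix A.

**Lemma 9.** *Let $f\ge0$ be a function on $G$ such that $\sqrt f$ is $L$-Lipschitz. For $|\lambda|\le\gamma/L^2$,*
$$\log\mathbb E\,e^{\lambda(f-\mathbb Ef)}\le C\lambda^2L^2\,\mathbb Ef.$$
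*Consequently, $\mathbb Ef^3\le C(\mathbb Ef+L^2)^3$, and for $x>0$,*
$$\Pr[|f-\mathbb Ef|\ge x]\le2\exp\Big(-\gamma\min\Big(\frac{x^2}{L^2\mathbb Ef},\frac{x}{L^2}\Big)\Big).$$

**Lemma 10.** *Fix a constant $\lambda\ge1$. If $\theta$ and all $\varepsilon_j$ are sufficiently small in terms of $\lambda$, then each of $\mathbb Ee^{\lambda D}$, $\mathbb Ee^{\lambda Y}$, $\mathbb Ee^{\lambda Y'}$ and $\mathbb Ee^{\lambda H}$ is at most $e^{C_\lambda\mathcal E}$.*

*Proof.* Let $\beta_{tj}=\operatorname{tr}(P_jB_t)$, so that $\sum_j\beta_{tj}=\theta$ and $\sum_t\beta_{tj}=M_j$. Write $A_j=a_j^-I+\Delta_j$, where $0\preceq\Delta_j\preceq w_jI$. Let $\mu_j=\operatorname{tr}\Delta_j/r_j\le w_j$. Then
$$\frac{\mu_j}{\bar a_j}=\frac{\mu_j}{a_j^-+\mu_j}\le\frac{w_j}{a_j^+}.\tag{5}$$

**The term $D$.** We have $D=\operatorname{tr}(AVAV^*)-n=\sum_j(f_j-\mathbb Ef_j)$, where the variables
$$f_j=\|\Delta_j^{1/2}U_j\Delta_j^{1/2}\|_F^2/\bar a_j$$
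are independent. The function $\sqrt{f_j}$ is Lipschitz with $L^2=w_j^2/M_j\le\varepsilon_j$. Also $\mathbb Ef_j=r_j\mu_j^2/\bar a_j$, so (5) gives $L^2\mathbb Ef_j\le\varepsilon_j^2$. By Lemma 9, $\log\mathbb Ee^{\lambda D}\le C_\lambda\sum_j\varepsilon_j^2$.

**The terms $Y$ and $Y'$.** Replacing $U$ by $U^*$ transposes $K$, so $Y$ and $Y'$ have the same law. Omitting terms with $\beta_{tj}=0$, we have
$$y_t=\sum_j\beta_{tj}z_{tj},\qquad z_{tj}=\frac{\operatorname{tr}(\tau_{tj}U_jA_jU_j^*)}{\bar a_j}-1,\qquad\tau_{tj}=\frac{P_jB_tP_j}{\beta_{tj}}.$$
By convexity of $\psi$,
$$Y\le\sum_j\sum_t\frac{\beta_{tj}}{M_j}X_{tj},\qquad X_{tj}=\frac{M_j}{\theta}\psi(\theta z_{tj}).$$
The windows are independent, and the inner sum is a convex combination. Hence
$$\mathbb Ee^{\lambda Y}\le\prod_j\max_t\mathbb Ee^{\lambda X_{tj}}.\tag{6}$$

Fix $t$ and $j$, and drop the subscripts. If $w=0$ then $X=0$, so assume $w>0$. We have $z=f-\mathbb Ef$ for $f=\|\tau^{1/2}U\Delta^{1/2}\|_F^2/\bar a$. Here $L^2=w/M$, and (5) gives $L^2\mathbb Ef\le\varepsilon/M$. Lemma 9 yields
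$$\Pr[|z|\ge x]\le2\exp\Big(-\gamma\frac M\varepsilon\min\Big(x^2,\frac{xw}{a^+}\Big)\Big).$$
If $w\ge a^+/2$, then $xw/a^+\ge x/2$. Otherwise $|z|\le w/\bar a\le2w/a^+$ always, and for $x$ in that range $xw/a^+\ge x^2/2$. In both cases,
$$\Pr[|z|\ge x]\le2\exp\big(-\gamma(M/\varepsilon)\min(x^2,x)\big).\tag{7}$$

Since $X\le3M\min(z^2,|z|)$, inequality (7) gives $\mathbb Ee^{2\lambda X}\le3$ when $\varepsilon$ is small. Since $X\le3M\theta^c|z|^{c+1}$ and $\varepsilon\le M$, it also gives
$$(\mathbb EX^2)^{1/2}\le CM\theta^c(\varepsilon/M)^{(c+1)/2}\le C\big(\varepsilon^2+\theta^{2c}(\varepsilon/M)^{c-1}\big).$$
As $\varepsilon\le\min(1,M)$, we have $\theta\varepsilon/M\le\min(1,\theta/M)$. So the last expression is at most a constant times the $j$-th term of $\mathcal E$. Finally,
$$\mathbb Ee^{\lambda X}\le1+\lambda\,\mathbb E[Xe^{\lambda X}]\le1+\sqrt3\,\lambda\,(\mathbb EX^2)^{1/2}.$$
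Substituting into (6) proves the bound for $Y$.

**The term $H$: its mean.** Averaging over the independent blocks of $U$ gives
$$\bar K_{ts}:=\mathbb EK_{ts}=\sum_j\frac{\beta_{tj}\beta_{sj}}{M_j}.$$
For $U,U'\in G$, with $V'=\bar A^{-1/2}U'$,
$$\|B_t^{1/2}(V-V')B_s^{1/2}\|_F\le\sum_j\sqrt{\frac{\beta_{tj}\beta_{sj}}{\bar a_j}}\,\|U_j-U_j'\|_F\le\sqrt{\bar K_{ts}}\,\operatorname{dist}(U,U').$$
Thus Lemma 9 applies to $K_{ts}$ with $L^2=\bar K_{ts}$, and gives $\mathbb EK_{ts}^{c+1}\le C\bar K_{ts}^{c+1}$. Jensen's inequality with weights $\beta_{tj}/\theta$ gives
$$\bar K_{ts}^{c+1}\le\theta^c\sum_j\beta_{tj}(\beta_{sj}/M_j)^{c+1}.$$
Sum over $t$ and $s$, and use $\beta_{sj}/M_j\le\min(1,\theta/M_j)$. We obtain
$$\sum_{t,s}\mathbb EK_{ts}^{c+1}\le C\theta^c\sum_jM_j\min(1,\theta/M_j)^c\le C\mathcal E.\tag{8}$$

**The term $H$: its concentration.** Because of the condition $R_t\le1$, the function $H$ need not be continuous. We dominate it by a function to which Lemma 9 applies.

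For $x\in\mathbb R_{\ge0}^T$, let $F_0(x)=(\sum_sx_s^{2c+2})^{1/2}$. Let $\mathcal B=\{x\ge0:\|x\|_2\le1\}$. For $x,x'\in\mathcal B$,
$$|F_0(x)-F_0(x')|\le(c+1)\|x-x'\|_\infty\Big(\sum_s\max(x_s,x_s')^{2c}\Big)^{1/2}\le5\|x-x'\|_\infty .$$
Define the McShane extension
$$F(x)=\sup_{x'\in\mathcal B}\big(F_0(x')-5\|x-x'\|_\infty\big)_+ .$$
It is $5$-Lipschitz in $\ell_\infty$ and equals $F_0$ on $\mathcal B$. Moreover, $F\le F_0$ everywhere. Indeed, if $x''$ is the coordinatewise minimum of $x$ and $x'\in\mathcal B$, then $x''\in\mathcal B$ and
$$F_0(x')-5\|x-x'\|_\infty\le F_0(x'')\le F_0(x).$$

Let $x_t=(\sqrt{K_{ts}})_s$ and $h(U)=\sum_tF(x_t)^2$. Then $H\le h\le\sum_{t,s}K_{ts}^{c+1}$. Since $B_s\preceq\theta I$ and $a_j^+\le r_j\bar a_j$,
$$\begin{aligned}
\big|\sqrt{h(U)}-\sqrt{h(U')}\big|^2&\le25\sum_t\max_s\|B_t^{1/2}(V-V')B_s^{1/2}\|_F^2\\
&\le25\,\theta\operatorname{tr}\big((V-V')^*A(V-V')\big)\\
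&\le25\,\theta\sum_j\frac{a_j^+}{\bar a_j}\|U_j-U_j'\|_F^2\ \le\ 25\,\theta\operatorname{dist}(U,U')^2 .
\end{aligned}$$
For small $\theta$, Lemma 9 and (8) give $\log\mathbb Ee^{\lambda H}\le C_\lambda\mathbb Eh\le C_\lambda\mathcal E$. ∎

*Proof of Proposition 6.* By Lemma 8, $e^DZ(K)\le\exp(D+CY+CY'+CH)$. Hölder's inequality and Lemma 10 bound its expectation by $e^{C\mathcal E}$. The same bound holds for $\mathbb Ee^D$. By Lemma 7, both distances are at most $\min(2,\sqrt{e^{C\mathcal E}-1})$, which is $O(\sqrt{\mathcal E})$. ∎

*Proof of Theorem 1.* The theorem is trivial if $\theta$ exceeds an absolute constant, so assume that $\theta$ is small. Extend the elements of $G$ by the identity on the kernel of $A$. Then $\mathcal T\mathcal T_G=\mathcal T$, and $\mathcal T$ contracts the trace norm. Proposition 6 therefore gives
$$\|\mathcal T\Omega-\mathcal T\Pi(A)\|_1\le C\sqrt{\mathcal E}.$$
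It remains to choose the windows. Empty windows are discarded.

**Two copies.** For $j\ge0$, let window $j$ contain the eigenvalues $a$ with
$$(\theta j)^{2/3}<\sqrt a\le(\theta(j+1))^{2/3}.$$
Since $(j+1)^{2/3}-j^{2/3}\le(j+1)^{-1/3}$, inequality (2) gives $\varepsilon_j\le4\theta^{4/3}(j+1)^{-2/3}$. A nonempty window has $M_j\ge(\theta j)^{4/3}$. Hence
$$\mathcal E\le16\,\theta^{8/3}\sum_{j\ge0}(j+1)^{-4/3}+\theta^3+\theta^{8/3}\sum_{j\ge1}j^{-4/3}\le C\theta^{8/3}.$$

**One copy.** Let window $j$ contain the eigenvalues $a$ with $j\sqrt\theta<\sqrt a\le(j+1)\sqrt\theta$. Then $\varepsilon_j\le4\theta$. If $J$ windows are nonempty, then $\theta T=\operatorname{tr}A\ge\theta\sum_{j<J}j^2$, so $J\le3T^{1/3}$. Hence $\mathcal E\le17\theta^2J\le C\theta^2T^{1/3}$. ∎

## 4 Testing and learning from non-identical copies

*Proof of Theorem 2.* Let $n=2n_0+8\ln(2/\delta)$ and $\theta=n/T$. Form $\Omega$, apply one Haar-random unitary to all retained copies, and run the i.i.d. algorithm on the first $n_0$ of them. Declare failure if there are fewer than $n_0$.

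Suppose first that the algorithm receives $\mathcal T\Pi(n\rho)$. This is a mixture of Poisson samples of states $U\rho U^*$, all of which have the same correct answers as $\rho$. Since $\Pr[\mathrm{Poi}(n)<n_0]\le e^{-n/8}\le\delta/2$, the algorithm succeeds with probability at least $p-\delta/2$. By Theorem 1 and the hypothesis on $T$, replacing its input by $\mathcal T\Omega$ costs at most another $\delta/2$. ∎

*Proof of Corollary 3.* Make the learner covariant: rotate all copies by a Haar-random unitary, run the learner on the first $n_0$, and rotate its output $\hat\rho$ back. This preserves its guarantee.

Choose $n=O(n_0)$ so that $\Pr[\mathrm{Poi}(n)<n_0]\le0.01$. Use the two-copy windows from the proof of Theorem 1. For $T\ge Cn_0$, both distances in Proposition 6 are at most $0.01$. The state $\bar\rho=\bar A/n$ is fixed by $G$ and has the same rank as $\rho$.

Consider the event $L(\hat\rho,\bar\rho)\le\eta$. By covariance, it has the same probability on any input $X$ as on $\mathcal T_GX$. On $\Pi(n\bar\rho)$, this probability is at least $0.89$. It is therefore at least $0.88$ on both $\Omega$ and $\Pi(n\rho)$.

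On $\Pi(n\rho)$, we also have $L(\hat\rho,\rho)\le\eta$ with probability at least $0.89$. The two events must intersect, so $L(\rho,\bar\rho)\le2\eta$. Thus, on input $\Omega$, we have $L(\hat\rho,\rho)\le3\eta$ with probability at least $0.88$. ∎

## 5 Lower bounds for single copies and classical samples

Both proofs use Parseval's identity for Charlier polynomials. If $X_i\sim\mathrm{Poi}(b_i)$ are independent, $g$ is a polynomial, and $\hat g(b)=\mathbb E\,g(X)$, then
$$\operatorname{Var}g(X)=\sum_{m\ne0}\big(\partial^m\hat g(b)\big)^2\prod_i\frac{b_i^{m_i}}{m_i!}.\tag{9}$$

The idea behind Theorem 4 is that well-separated eigenvalues behave like the probabilities of classical symbols. One copy per source then cannot distinguish a state from an empirical approximation to it.

*Proof of Theorem 4.* Let $\alpha$ be the probability vector with $\alpha_i$ proportional to $2d+1-i$, for $i\in[d]$. Then $\alpha_i\le2/d$ and $\alpha_i-\alpha_{i+1}\ge1/(2d^2)$. For a large constant $\Lambda$, put
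$$n=\Lambda d^4\ln^2d,\qquad\zeta^2=\frac{\Lambda}{n\sqrt d}.$$
Let $\beta$ be the sorted spectrum of the unknown state. The problem is to distinguish
$$\beta=\alpha\qquad\text{versus}\qquad\zeta\le\|\beta-\alpha\|_2\le\frac1{8d^2}.$$

**Identical copies.** Let $b=n\beta$. In both cases, $b_i\le3n/d$ and $|b_i-b_j|\ge|i-j|\,n/(4d^2)$.

We use weak Schur sampling. On $N$ copies, this measurement returns a partition $\lambda$ of $N$ with probability $\dim(\lambda)s_\lambda(\beta)$, where $\dim(\lambda)$ is the dimension of the associated representation of the symmetric group and $s_\lambda$ is the Schur polynomial; see [OW15]. Apply it to $\mathrm{Poi}(n)$ copies, and put $\ell_i=\lambda_i+d-i$.

Let $\mathcal V(x)=\prod_{i<j}(x_i-x_j)$. The classical formulas
$$\frac{\dim\lambda}{N!}=\frac{\mathcal V(\ell)}{\prod_i\ell_i!},\qquad s_\lambda(b)=\frac{\det(b_i^{\ell_j})}{\mathcal V(b)}$$
show that the law of $\ell$ is the image, under sorting, of the signed measure
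$$x\mapsto\frac{\mathcal V(x)}{\mathcal V(b)}\Pr[X=x],\qquad X_i\sim\mathrm{Poi}(b_i)\text{ independently}.$$

Writing $\mathcal V$ as a determinant of falling factorials gives $\mathbb E\,\mathcal V(X)=\mathcal V(b)$ for every $b$. Put
$$h_i=\sum_{j\ne i}\frac1{|b_i-b_j|}\le\frac{8d^2(1+\ln d)}n.$$
The absolute values of the Taylor coefficients of $\mathcal V(b+x)/\mathcal V(b)$ are at most those of $\exp(\sum_ih_ix_i)$. So (9) gives
$$\operatorname{Var}\frac{\mathcal V(X)}{\mathcal V(b)}\le\exp\Big(\sum_ib_ih_i^2\Big)-1=O(1/\Lambda).$$
By Chebyshev's inequality, $X$ is already sorted except with probability $O(d^4/n)$. Hence $\ell$ and $X$ are within total variation distance $O(\Lambda^{-1/2})$.

Now consider $S(x)=\sum_i((x_i-n\alpha_i)^2-x_i)$. The mean of $S(X)$ is $\mu=n^2\|\beta-\alpha\|_2^2$, which is either $0$ or at least $\Lambda n/\sqrt d$. By (9), its variance is at most $6n^2/d+12n\mu/d$. Thresholding $S(\ell)$ at $\Lambda n/(2\sqrt d)$ therefore succeeds with probability at least $0.9$ when $\Lambda$ is large. Stopping at $n_0=\lceil2n\rceil$ copies changes this probability by $o(1)$.

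**One copy per source.** Suppose that $T\le T_0=\lfloor1/(4\zeta^2)\rfloor$. Choose a multiple $M$ of $T$ in $[T_0,2T_0]$. In the first instance, every source is $\operatorname{diag}(\alpha)$.

For the second instance, draw $M$ independent symbols from $\alpha$ and split them into $T$ equal blocks. Let $\rho_t$ be the diagonal state given by the empirical distribution of block $t$. Then
$$\mathbb E\,[\rho_1\otimes\dots\otimes\rho_T]=\operatorname{diag}(\alpha)^{\otimes T},$$
so every tester has the same acceptance probability on the two instances.

In the second instance, $\rho_{\mathrm{avg}}=\operatorname{diag}(\hat\alpha)$, where $\hat\alpha$ is the empirical distribution of all $M$ symbols. Expand $\|\hat\alpha-\alpha\|_2^2$ as a sum over pairs of draws. The terms for distinct unordered pairs are uncorrelated. So the mean is $(1-\|\alpha\|_2^2)/M$, and the variance is $O(1/M^3+1/(dM^2))$. With probability $1-o(1)$, therefore,
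$$\zeta^2\le\frac1{2M}\le\|\hat\alpha-\alpha\|_2^2\le\frac2M\le\frac1{64d^4}.$$
On this event $\hat\alpha$ is sorted, and the tester must reject. Thus no tester succeeds with probability $2/3$. Finally, $T_0=\Theta(n_0\sqrt d)=\Theta(n_0^{9/8}/\log^{1/4}n_0)$. ∎

*Proof of Claim 5.* Let $J\sim\mathrm{Bin}(c+1,1/2)$. Let $\pi_0$ and $\pi_1$ be the laws of $J/(c+1)$ conditioned on $J$ being even and odd, respectively. By the finite-difference identity, their first $c$ moments agree, and their $(c+1)$-st moments $\mu_0,\mu_1$ differ.

The problem is as follows. Given that $\max_ip(i)\le1/T$, decide whether $T^c\sum_ip(i)^{c+1}$ is within $|\mu_0-\mu_1|/4$ of $\mu_0$ or of $\mu_1$.

With $\mathrm{Poi}(n)$ i.i.d. samples and $n\le T$, let $X_i$ be the count of symbol $i$. The statistic $\sum_iX_i(X_i-1)\cdots(X_i-c)$ has mean $n^{c+1}\sum_ip(i)^{c+1}$. By (9), its variance is $O_c(1)$ times its mean. So $n=O_c(T^{c/(c+1)})$ suffices.

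For the lower bound, fix $b\in\{0,1\}$ and draw $x_1,\dots,x_T$ independently from $\pi_b$. Source $t$ puts mass $x_t$ on its own private symbol. It spreads the rest uniformly over a common set of $T^2$ other symbols. The average distribution satisfies $\max_ip(i)\le1/T$, and
$$T^c\sum_ip(i)^{c+1}=\frac1T\sum_tx_t^{c+1}+O(T^{-c}),$$
which converges in probability to $\mu_b$. However, the law of $c$ samples from source $t$ is a polynomial of degree at most $c$ in $x_t$. The law of the data therefore does not depend on $b$. ∎

## 6 Conclusion

For spectral properties of an average quantum state, non-identical sources cost only a constant factor as soon as each source provides two copies. No new estimator is needed: after a fixed subsampling rule, a shuffle and a random change of basis, any i.i.d. algorithm can be used unchanged. The same statement fails for one copy per source, and it fails classically for every constant number of samples. The exact worst-case cost of one copy per source remains open.

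## References

* **[BST26]** A. Bakshi, A. V. Singh, X. Tan. Optimal spectrum estimation. arXiv:2609.30171.
* **[CGW26]** Z. Chen, M. Gao, Q. Wang. Optimal von Neumann entropy estimation. arXiv:2608.11151.
* **[CHW07]** A. Childs, A. Harrow, P. Wocjan. Weak Fourier–Schur sampling, the hidden subgroup problem, and the quantum collision problem. STACS 2007.
* **[CKMR07]** M. Christandl, R. König, G. Mitchison, R. Renner. One-and-a-half quantum de Finetti theorems. *Comm. Math. Phys.*, 2007.
* **[CLO22]** S. Chen, J. Li, R. O'Donnell. Toward instance-optimal state certification with incoherent measurements. COLT 2022.
* **[CW26]** K. Chen, Q. Wang. Nearly sample-optimal estimators for quantum Rényi and Tsallis entropies. arXiv:2608.18070.
* **[DF80]** P. Diaconis, D. Freedman. Finite exchangeable sequences. *Ann. Probab.*, 1980.
* **[DFMO25]** G. De Palma, M. Fanizza, C. Mowry, R. O'Donnell. Non-iid hypothesis testing: from classical to quantum. arXiv:2510.06147.
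* **[FKMO24]** O. Fawzi, R. Kueng, D. Markham, A. Oufkir. Learning properties of quantum states without the IID assumption. *Nature Communications*, 2024.
* **[GPSV25]** S. Garg, C. Pabbaraju, K. Shiragur, G. Valiant. Testing with non-identically distributed samples. *TMLR*, 2025. arXiv:2311.11194.
* **[HN24]** Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
* **[MM13]** E. Meckes, M. Meckes. Spectral measures of powers of random matrices. *Electron. Commun. Probab.*, 2013.
* **[OW15]** R. O'Donnell, J. Wright. Quantum spectrum testing. STOC 2015.
* **[OWa25]** R. O'Donnell, C. Wadhwa. Instance-optimal quantum state certification with entangled measurements. Preprint, 2025.
* **[RRSS09]** S. Raskhodnikova, D. Ron, A. Shpilka, A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. *SIAM J. Comput.*, 2009.
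* **[TKR+10]** K. Temme, M. Kastoryano, M. B. Ruskai, M. Wolf, F. Verstraete. The $\chi^2$-divergence and mixing times of quantum Markov processes. *J. Math. Phys.*, 2010.
* **[Zam26]** L. Zambrano. Quantum tomography for non-iid sources. arXiv:2602.22057.

## Appendix A: Concentration on products of unitary groups

We use the following theorem of Meckes and Meckes [MM13]. There is an absolute constant $C_0$ such that, for every $r$, Haar measure on $\mathrm U(r)$ satisfies
$$\operatorname{Ent}(g^2)\le\frac{C_0}{r}\,\mathbb E|\nabla g|^2$$
for all locally Lipschitz $g$. Here $\operatorname{Ent}(f)=\mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef$, and the gradient is taken in the Frobenius metric. By tensorization, the group $G$ with the metric $\operatorname{dist}$ satisfies the same inequality with constant $C_0$.

*Proof of Lemma 9.* This is Herbst's argument. Let $\Phi(\lambda)=\log\mathbb Ee^{\lambda f}$. The hypothesis gives $|\nabla f|^2\le4L^2f$. Applying the logarithmic Sobolev inequality to $g=e^{\lambda f/2}$ yields
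$$\lambda\Phi'(\lambda)-\Phi(\lambda)\le C_0L^2\lambda^2\Phi'(\lambda).$$
Equivalently, $(\Phi(\lambda)/\lambda)'\le C_0L^2\Phi'(\lambda)$. Integrating between $0$ and $\lambda$ gives, for either sign of $\lambda$,
$$\Phi(\lambda)-\lambda\mathbb Ef\le C_0L^2\lambda\,\Phi(\lambda).$$

For $0<\lambda\le1/(2C_0L^2)$, this implies $\Phi(\lambda)\le2\lambda\mathbb Ef$. For $\lambda<0$, Jensen's inequality gives $\lambda\Phi(\lambda)\le\lambda^2\mathbb Ef$. In both cases,
$$\Phi(\lambda)-\lambda\mathbb Ef\le2C_0L^2\lambda^2\,\mathbb Ef.$$
The tail bound follows from Markov's inequality by optimizing over $\lambda$. The moment bound follows by integrating the tail. ∎
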